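\documentclass[11pt]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Consistent Generalized Parton Distributions\\ with Prescribed Nucleon Form Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct nucleon generalized parton distributions (GPDs) $H$ and $E$ that
reproduce given parton densities and given Dirac and Pauli form factors exactly.
They obey polynomiality and all positivity bounds for unpolarized quarks at any
skewness, and they follow a linear Regge trajectory at small $x$ wherever that
trajectory is positive. Without antiquarks, the transverse densities defined by
the form factors must be nonnegative. We prove that their strict positivity,
together with a condition at large distances, is sufficient. With a Regge sea,
no positivity condition on the form factors remains. We also find the exact
range of quark angular momentum that these constraints allow.
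\end{abstract}
\maketitle

\section{Introduction}

Generalized parton distributions \cite{GPD,Ji} contain parton densities and
elastic form factors as limits (see Ref.~\cite{Diehl} for a review). A model has
to reproduce both. It also has to respect Lorentz invariance, which makes its
moments polynomials in the skewness $\xi$, and the positivity of the norm, which
gives infinitely many inequalities \cite{Pob1}.

Guidal, Polyakov, Radyushkin and Vanderhaeghen \cite{GPRV} described the main
features of the four nucleon form factors with the ansatz
$q_v(x)x^{-\alpha'(1-x)t}$, their model R2, and estimated the quark angular
momentum from it. That model is restricted to $\xi=0$, and at each $x$ it
violates Burkardt's positivity bound \cite{Bur} beyond some impact parameter.
More flexible exponential profiles were fitted under this bound in
Refs.~\cite{DFJK,DK}. The recent 17-parameter analysis of Ref.~\cite{Cap} imposes
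it at $\xi=0$, adds skewness through a double distribution (DD) profile, and
reports tension between the constraints and an accurate description of the form
factors. The dependence of such fits on the ansatz is studied in
Ref.~\cite{Nam}. Light-front holography gives $\xi=0$ GPDs that reproduce form
factors of Euler beta function type exactly \cite{HLFHS}.

Polynomiality and the full set of positivity bounds were solved together by
Pobylitsa \cite{Pob2}. Other solutions come from diquark models \cite{HM} and
from the covariant extension of wave function overlaps \cite{Chouika,Mul}, which
for the pion can accommodate a given parton density \cite{Chavez}. In these
constructions the form factors are an output. Moreover, Kumeri\v{c}ki and
M\"uller \cite{KM} left open how to reconcile positivity with a $t$-dependent
Regge trajectory. We know of no earlier construction that meets all these
requirements with prescribed densities and form factors, and we give one here.

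Section~\ref{sec:cond} states the requirements. In Section~\ref{sec:blocks} we
build elementary GPDs that are positive and polynomial. They lead in
Section~\ref{sec:C1} to a closed formula, which is exact but has no Regge slope.
Section~\ref{sec:C2} supplies the slope and contains the main result, and
Section~\ref{sec:C3} includes antiquarks. We turn to the measured form factors
and the nucleon spin in Section~\ref{sec:results}, and conclude in
Section~\ref{sec:concl}.

\section{Form factors and consistency conditions}
\label{sec:cond}

We consider one flavor at a fixed scale. Until Section~\ref{sec:C3} the GPDs
vanish for $x<-|\xi|$. Positivity is thus imposed on valence distributions, as
in Refs.~\cite{GPRV,DK,Cap}. We write ${\cal H},{\cal E}$ for $H,E$ at $\xi=0$
and $M$ for the nucleon mass. Following Ref.~\cite{Pob2}, we use
\begin{equation}
r=1-x,\qquad r_1=\frac{1-x}{1+\xi},\qquad r_2=\frac{1-x}{1-\xi},\qquad y=r_1r_2 .
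\end{equation}
The region $|\xi|<x<1$ is the square $0<r_1,r_2<1$. To the initial and final
nucleons we assign the points $z_i=(r_i{\bf p}_{i\perp},Mr_i)$ of Euclidean
three-space. With ${\bf D}=r_2{\bf p}_{2\perp}-r_1{\bf p}_{1\perp}$, the mass
shell conditions give
\begin{equation}
yt=-|z_1-z_2|^2=-{\bf D}^2-M^2(r_1-r_2)^2 .
\label{dist}
\end{equation}
The nucleon helicity matrix of the unpolarized quark operator \cite{Diehl},
multiplied by $\sqrt{r_1r_2}$, is
\begin{equation}
{\cal K}(z_2,z_1)=A+\frac{i(\sigma_1D_2-\sigma_2D_1)}{2M}\,E,\qquad
A=(1-x)\Big[H-\frac{\xi^2}{1-\xi^2}E\Big],
\label{kernel}
\end{equation}
where $\sigma_i$ are Pauli matrices. We shall specify $A$ and $E$, and recover
\begin{equation}
H=\frac{r_1+r_2}{2y}\,A+\frac{(r_1-r_2)^2}{4y}\,E .
\label{H}
\end{equation}

The requirements are the following.
\begin{itemize}
\item[(a)] \emph{Limits.} ${\cal H}(x,0)=q$, and $\int dx\,H=F_1(t)$,
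$\int dx\,E=F_2(t)$ for all $t\le0$.
\item[(b)] \emph{Polynomiality.} For $t\le0$ and $|\xi|<1$, the GPDs have support
in $|x|\le1$ and are continuous at $x\ne0$. Their $x^k$ moments are even
polynomials in $\xi$ of degree at most $k$. Any $D$-term \cite{PW} can be added
afterwards.
\item[(c)] \emph{Positivity.} The kernel ${\cal K}$ is positive:
$\sum_{i,j}\psi_i^\dagger{\cal K}(z_i,z_j)\psi_j\ge0$ for every finite set of
points $z_i$ with $0<r_i<1$ and spinors $\psi_i$. This is the general bound of
Ref.~\cite{Pob1} for this operator.
\item[(d)] \emph{Regge behavior.} Let $\alpha(t)=\alpha_0+\alpha't$. If $t\le0$
and $\alpha(t)>0$, then $H$ and $E$ are asymptotically proportional to
$x^{-\alpha(t)}$ as $x\to0$ with $|\xi|\le x$.
\end{itemize}

The input density is assumed to have the expansion
\begin{equation}
q=\sum_{N=\nu+1,\nu+2,\dots}c_N\,r^{N-1},\qquad
c_N\simeq\frac{{\cal N}N^{\alpha_0-1}}{\Gamma(\alpha_0)}\quad(N\to\infty),
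\label{pdf}
\end{equation}
with $\nu>2$, ${\cal N}>0$, and $q/r^\nu>0$ for $0\le r<1$. This covers the usual
forms $(1-x)^\nu\sum_j{\cal N}_jx^{-\alpha_j}$ with leading term
${\cal N}x^{-\alpha_0}$. For valence quarks $0<\alpha_0<1$ and
$n_q\equiv\int dx\,q=F_1(0)$. We put $\kappa_q=F_2(0)$.

To a pair of functions $G=(G_1(t),G_2(t))$, such as $F=(F_1,F_2)$, we associate
densities in two and three dimensions:
\begin{align}
\rho_i(b)&=\int\frac{d^2k}{(2\pi)^2}e^{i{\bf kb}}G_i(-k^2),&
\rho_\pm[G]&=\rho_1\pm\frac{\rho_2'}{2M},\\
\omega_i(R)&=\int\frac{d^3k}{(2\pi)^3}e^{i{\bf kR}}G_i(-k^2),&
\omega_\pm[G]&=\omega_1\pm\frac{\omega_2'}{2M}.
\end{align}
Either $\rho_\pm$ or $\omega_\pm$ determine $G$. With $R^2=b^2+R_3^2$ one has
\begin{equation}
\rho_\pm(b)=\int dR_3\Big[\omega_1\pm\frac bR\frac{\omega_2'}{2M}\Big],
\label{proj}
\end{equation}
and the integrand is a convex combination of $\omega_+$ and $\omega_-$. At
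$r_1=r_2$, condition (c) and Bochner's theorem give Burkardt's bound
$\rho_\pm[({\cal H},{\cal E})]\ge0$. Integration over $x$ yields a necessary
condition on the form factors,
\begin{equation}
\rho_\pm[F](b)\ge0 .
\label{nec}
\end{equation}

We call $G$ \emph{regular} if $\omega_\pm$ and $R\omega_\pm'$ are continuous for
$R>0$ and bounded by a multiple of $e^{-\mu R}$ for some $\mu>0$. It suffices
that $G$ be holomorphic for ${\rm Re}\,t<\mu_1^2$ and obey there
\begin{equation}
|G_1|+(1+|t|)^{1/2}|G_2|\le\delta\,(1+|t|)^{-p},\qquad p>3/2,
\label{decay}
\end{equation}
with $t$ in GeV$^2$. Indeed, for $0<\mu<\mu_1$, shift
${\bf k}\to{\bf k}+i\mu{\bf R}/R$ in the Fourier integral. On the new contour,
$t$ lies at distance $\mu_1^2-\mu^2+k^2$ from the edge of the half plane. By
Cauchy's estimate, $t\partial_tG$ then obeys (\ref{decay}) up to a constant. All
integrals converge absolutely, so
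$|\omega_\pm|+|R\omega_\pm'|\le{\rm const}\cdot\delta\,e^{-\mu R}$.

\section{Positive blocks and their double distributions}
\label{sec:blocks}

Our GPDs are sums of blocks, each the product of a weight and a profile. A
\emph{weight} $W(r_1,r_2)$ is a combination, with nonnegative coefficients, of
\begin{equation}
y^{N/2}\hat x^{\,j},\qquad \hat x=\frac{(1-r_1)(1-r_2)}{1-\sqrt y},\qquad
N>3,\quad j=0,1,\dots
\label{weights}
\end{equation}
Expanding the denominator shows that $W$ is a sum of products
$\phi(r_1)\phi(r_2)$, hence a positive kernel. At $\xi=0$ the term
(\ref{weights}) equals $r^Nx^j$.

By Bernstein's theorem, a polynomial $P(r)$ that is strictly positive on $[0,1]$
is a nonnegative combination of the products $r^kx^j$. So $r^{\nu+1}P(r)$ is the
$\xi=0$ value of a weight. This applies to all sufficiently long truncations of
the series for $q/r^\nu$. They increase from some order on, and their limit is
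positive or infinite at each point of $[0,1]$. By compactness they eventually
exceed a fixed constant $p_0>0$.

We use two types of \emph{profile} $G$. In type I, the $\omega_\pm[G]$ are
nonnegative, integrable and exponentially decreasing. In type II, the
$\rho_\pm[G]$ are nonnegative, integrable and of compact support, so that $G$ is
entire. The corresponding blocks are
\begin{equation}
(A,E)=W\,G(yt)\quad\mbox{(I)},\qquad
(A,E)=W\,G\big(yt+M^2(r_1-r_2)^2\big)\quad\mbox{(II)}.
\label{blocks}
\end{equation}
Both satisfy (c). For type I, Eq.~(\ref{dist}) shows that ${\cal K}/W$ depends
only on $z_2-z_1$. Its three-dimensional Fourier transform has as eigenvalues the
integrands of (\ref{proj}), which are nonnegative. For type II, ${\cal K}/W$
depends only on ${\bf D}$, and its transform has eigenvalues $\rho_\pm$. In each
case ${\cal K}/W$ is a positive kernel, and so is its product with $W$.

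At $\xi=0$ both types give
\begin{equation}
({\cal H},{\cal E})=\frac{W(r,r)}{r}\,U_rG,\qquad
U_\lambda G\equiv\big(G_1(\lambda^2t),\,\lambda G_2(\lambda^2t)\big).
\label{diag}
\end{equation}
The map $U_\lambda$ is a dilation. It sends $\rho_\pm(b)$ to
$\lambda^{-2}\rho_\pm(b/\lambda)$ and $\omega_\pm(R)$ to
$\lambda^{-3}\omega_\pm(R/\lambda)$.

We call a profile \emph{admissible} if it is a sum of the two types. Its block is
the sum of the two blocks (\ref{blocks}). The following criterion will be needed.

\medskip\noindent\textbf{Splitting criterion.} \emph{Let $G=G^{(1)}+G^{(2)}$.
Suppose that $\omega_\pm[G^{(1)}]$ are bounded, exponentially decreasing, and
nonnegative for $R\ge b_1$, and that $\rho_\pm[G^{(2)}]$ vanish for $b\ge b_1$.
If $\rho_\pm[G]$ are continuous and strictly positive for $b\ge0$, then $G$ is
admissible.}\medskip

To see this, remove from $G$ the part of $\omega_\pm[G^{(1)}]$ with $R>R_2$,
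where $R_2>b_1$. That part is of type I. The transverse densities of the rest
have compact support, and by (\ref{proj}) they are nonnegative for $b\ge b_1$.
On $[0,b_1]$ they tend uniformly to $\rho_\pm[G]>0$ as $R_2\to\infty$. The rest
is therefore of type II for large $R_2$.

We now turn to polynomiality. Fix $t\le0$ and let $K$ stand for $H$ or $E$. By
(\ref{H}), every $K$ used below is a finite sum of terms
\begin{equation}
y^h\,J(r_1,r_2)\,g(y),\qquad h>1/2,
\label{class}
\end{equation}
with $J$ entire and symmetric, and $g$ continuously differentiable on $[0,1)$.
Here integer and half-integer powers of $y$ are collected in separate terms. Put
$\dot K=(r_1\partial_{r_1}+r_2\partial_{r_2}-1)K$. On the triangle $a_i>0$,
$a_1+a_2<1$, define
\begin{equation}
f(a_1,a_2)=\frac1\pi\int_{-\pi/2}^{\pi/2}d\theta\;\frac{\dot K}{y}\,
\bigg|_{r_1=2a_1e^{-i\theta}\cos\theta,\;\;r_2=2a_2e^{i\theta}\cos\theta}.
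\label{DD}
\end{equation}
This is a variant of the inversion formulas of M\"uller \cite{Mul}. On our
contour $y=4a_1a_2\cos^2\theta$ stays in $[0,1)$, so the form factors are needed
only at spacelike arguments. We claim that
\begin{equation}
K(r_1,r_2)=y\int_0^1ds\,f\big(sr_1,(1-s)r_2\big).
\label{radon}
\end{equation}
For $K=r_1^jr_2^k$ with real $j,k>1/2$, Cauchy's integral
\begin{equation}
\frac1\pi\int_{-\pi/2}^{\pi/2}d\theta\,(2\cos\theta)^{j+k-2}e^{i(k-j)\theta}
=\frac{\Gamma(j+k-1)}{\Gamma(j)\Gamma(k)}
\end{equation}
gives $f=a_1^{j-1}a_2^{k-1}\Gamma(j+k)/[\Gamma(j)\Gamma(k)]$, and (\ref{radon})
is Euler's beta integral. For a general term (\ref{class}), approximate $J$ by
its Taylor polynomials on $|r_i|\le2$, and $g$ by polynomials in the $C^1$ norm
on $[0,y]$. No other arguments occur in (\ref{radon}). Since
$[s(1-s)\cos^2\theta]^{h-1}$ is integrable, the identity passes to the limit.

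With $\beta=1-a_1-a_2$ and $\gamma=a_2-a_1$, we define the GPD at all $x$ by
\begin{equation}
K(x,\xi)=\int da_1da_2\,f\,
\big[(1-x)\,\delta(x-\beta-\xi\gamma)+\xi\gamma\,\delta(x-\xi\gamma)\big].
\label{ext}
\end{equation}
The first term is the DD representation of Ref.~\cite{Pob2}. It reduces to
(\ref{radon}) for $x>|\xi|$ and vanishes for $x<-|\xi|$. The second term is
confined to $|x|\le|\xi|$. The $x^k$ moment is
\begin{equation}
\int da_1da_2\,f\,
\big[(\beta+\xi\gamma)^k-(\beta+\xi\gamma)^{k+1}+(\xi\gamma)^{k+1}\big].
\end{equation}
It has degree at most $k$ in $\xi$, and it is even because $f$ is even in
$\gamma$. In particular, the sum rules need only be checked at $\xi=0$.

It remains to check convergence. On the contour of (\ref{DD}),
\begin{equation}
|1-r_i|^2=1-4a_i(1-a_i)\cos^2\theta\le1-y,
\end{equation}
so $|\hat x|\le2$ and
$(r_1\partial_{r_1}+r_2\partial_{r_2})\hat x=O(1/(1-y))$. The only infinite sums
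below are over $y^{N/2}$, with coefficients $O(N^{\alpha_0-1})$, and
differentiation costs at most a factor $O(N)$. Hence, for some $1/2<h<1$,
\begin{equation}
|\dot K|\le{\rm const}\cdot y^h(1-y)^{-1-\alpha_0},\qquad
1-y\ge\max(\beta,\gamma^2,\sin^2\theta).
\label{bound}
\end{equation}
It follows that $f$ is integrable for $\alpha_0<1$, and $\beta f$ is integrable
for $\alpha_0<2$. Moreover, $f$ is continuous in the open triangle and is
$O((a_1a_2)^{h-1})$ away from $\beta=\gamma=0$. For $x\ne0$ the integration lines
in (\ref{ext}) avoid that point and are transversal to the edges $a_i=0$. Thus
$K$ is continuous there, including at $x=\pm\xi$. This establishes (b).

\section{Minimal parametrization (C1)}
\label{sec:C1}

The form factors of a block are an average of dilated profiles. For the weight
$y^{N/2}$ this average can be inverted, by a device known from the theory of
unimodal distributions \cite{OS}. Define
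\begin{equation}
L_NG=\big((N+2t\partial_t)G_1,\;(N+1+2t\partial_t)G_2\big).
\end{equation}
This operator acts as $N-2-b\partial_b$ on $\rho_\pm$ and as $N-3-R\partial_R$ on
$\omega_\pm$. Since $\partial_r(r^NU_rG)=r^{N-1}U_rL_NG$, we have
\begin{equation}
\int_0^1dr\,r^{N-1}U_rL_NG=G .
\label{inv}
\end{equation}
So \emph{the block with weight $y^{N/2}$ and profile $L_NG$ has form factors $G$.}

For a general density, let $Q=\int_x^1dx'\,q(x')$. Our first model is
$({\cal H},{\cal E})=\partial_r(Q\,U_rF)/n_q$, that is,
\begin{align}
{\cal H}_{C1}&=\frac1{n_q}\big[q\,F_1(r^2t)+2rt\,Q\,F_1'(r^2t)\big],\nonumber\\
{\cal E}_{C1}&=\frac1{n_q}\big[(rq+Q)F_2(r^2t)+2r^2t\,Q\,F_2'(r^2t)\big].
\label{C1}
\end{align}
It has no free parameter and satisfies (a) identically. The momentum transfer
enters through $(1-x)^2t$, as it does in R2 at large $x$. To extend the model to
$\xi\ne0$, write
\begin{equation}
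({\cal H},{\cal E})_{C1}=\frac{1}{n_qr}\big[(rq-3Q)\,U_rF+Q\,U_rL_3F\big].
\end{equation}
Suppose that $q/(1-x)^2$ strictly decreases with $x$, so that $rq>3Q$. The series
for $rq-3Q$ and $Q$ then split into a positive truncation and a tail with
positive coefficients, and both functions extend to weights. If $L_3F$ is
admissible, then so is $F$ by (\ref{inv}), and C1 satisfies (a), (b) and (c).

The MRST2002 densities \cite{MRST} at 1~GeV$^2$, as used in Ref.~\cite{GPRV}, are
\begin{align}
u_v&\propto x^{-0.69}(1-x)^{3.50}(1+3.83\sqrt x+37.65x),\nonumber\\
d_v&\propto x^{-0.65}(1-x)^{4.03}(1+49.05\sqrt x+8.65x).
\label{mrst}
\end{align}
Both have the required monotonicity. The logarithmic derivative of
$d_v/(1-x)^{4.03}$ is negative. That of $u_v/(1-x)^{3.5}$, where positive, is at
most $(11.68x-0.69)/(37.65x^2)<1.32$, which is below $1.5/(1-x)$.

As an example, take $F=(n_q,\kappa_q)(1-t/\Lambda^2)^{-2}$. Then
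\begin{equation}
\omega_\pm[F]=\frac{\Lambda^3}{8\pi}e^{-\Lambda R}
\Big(n_q\mp\frac{\kappa_q\Lambda}{2M}\Big),\qquad
\omega_\pm[L_3F]=\Lambda R\,\omega_\pm[F].
\label{dipole}
\end{equation}
For $\Lambda^2=0.71$~GeV$^2$, $\kappa_u=1.673$ and $\kappa_d=-2.033$, the ratio
$|\kappa_q|\Lambda/(2Mn_q)$ is $0.38$ for $u$ and $0.91$ for $d$. Positivity
therefore holds for both flavors.

The model C1 has two shortcomings. Its small-$x$ exponent does not depend on $t$,
and admissibility of $L_3F$ asks for more than (\ref{nec}).

\section{Small $x$ behavior and Regge parametrization (C2)}
\label{sec:C2}

The term $r^{N-1}$ of (\ref{pdf}) is concentrated at $x\lesssim1/N$. We therefore
give all terms with $N\ge n$, where $n\ge7$ is large, a slope that grows as
$\ln N$:
\begin{equation}
(A,E)_{\rm tail}=\frac{(1,\epsilon)}{(1-yt/\Lambda^2)^3}
\sum_{N\ge n}c_N\,y^{N/2}N^{\alpha'yt},\qquad
\alpha'\ge0,\quad|\epsilon|\Lambda\le2M .
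\label{tail}
\end{equation}
Each profile is of type I. It is the dipole pair (\ref{dipole}) multiplied by a
monopole and a Gaussian. The inequality $|\nabla\omega_2|\le2M\omega_1$ survives
convolution with their positive Fourier transforms.

Put $\sqrt y=e^{-\ell}$, so that $\ell=x+O(x^2)$ for $|\xi|\le x$. As $\ell\to0$,
$\sum_NN^{a-1}e^{-N\ell}\simeq\Gamma(a)\ell^{-a}$, locally uniformly in $a>0$.
Taking $a=\alpha(yt)$ and using $(1-y)\ln\ell\to0$, we obtain
\begin{equation}
(H,E)_{\rm tail}\simeq(1,\epsilon)\,
\frac{{\cal N}\,\Gamma(\alpha(t))}{\Gamma(\alpha_0)(1-t/\Lambda^2)^3}\,
x^{-\alpha(t)},\qquad\alpha(t)>0 .
\label{regge}
\end{equation}
Any finite number of further terms (\ref{weights}) is bounded in this limit and
leaves (\ref{regge}) unchanged.

Let $T$ be the pair of form factors of the tail. Take $\mu<\mu_1<\Lambda$ with
$\alpha(\mu_1^2)<1$. For ${\rm Re}\,t<\mu_1^2$ we have
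$|1-r^2t/\Lambda^2|\ge{\rm const}\cdot r^2(1+|t|)$, and hence
\begin{equation}
|T_i(t)|\le\frac{\rm const}{(1+|t|)^3}
\sum_{N\ge n}\frac{c_NN^{\alpha'\mu_1^2}}{N-6}.
\end{equation}
The sum converges. By the criterion (\ref{decay}), $T$ is regular and
\begin{equation}
|\omega_\pm[T]|+|R\,\omega_\pm'[T]|\le\delta_n\,e^{-\mu R},\qquad
\delta_n\to0\quad(n\to\infty).
\label{small}
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{Let $q$ be a valence density of the
form (\ref{pdf}), and let $F$ be regular with $F_1(0)=n_q$. Suppose that}
\begin{equation}
\rho_\pm[F](b)>0\qquad\mbox{\emph{for all }}b\ge0,
\label{P}
\end{equation}
\emph{and that for some positive $N_*,\omega_0,\mu,R_1$}
\begin{equation}
\omega_\pm[L_{N_*}F](R)\ge\omega_0\,e^{-\mu R}\qquad
\mbox{\emph{for }}R\ge R_1 .
\label{asym}
\end{equation}
\emph{Choose any $\alpha'\ge0$ with $\alpha(\mu^2)<1$, any $\Lambda>\mu$ and any
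$|\epsilon|\le2M/\Lambda$. Then there are GPDs without antiquarks that satisfy
(a)--(d), with the asymptotics (\ref{regge}).}\medskip

Condition (\ref{P}) is the strict form of the necessary condition (\ref{nec}).
Condition (\ref{asym}) concerns large distances only. It holds for every
$\mu>m_0$ if $\omega_\pm$, together with their first derivatives, behave as
positive multiples of $R^{-k}e^{-m_0R}$.

We prove the result in four steps. The idea is to set aside a small, strictly
positive reserve, to approximate the rest, and to absorb the error into the
reserve by means of (\ref{inv}). By (\ref{asym}), $R^{3-N_*}\omega_\pm[F]$
decreases to zero for $R\ge R_1$, so $\omega_\pm[F]\ge0$ there. We may therefore
increase $N_*$ until it is one of the exponents in (\ref{pdf}). Write
$L=L_{N_*}$.

\emph{Step 1: the reserve.} For $R_0>R_1$, define a pair $Z$ by
\begin{equation}
\omega_\pm[Z]=\begin{cases}\omega_0e^{-\mu R_0},&R\le R_0,\\
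\omega_\pm[LF],&R>R_0,\end{cases}
\end{equation}
and put
\begin{equation}
V=F-\int_0^1dr\,r^{N_*-1}U_rZ=\int_0^1dr\,r^{N_*-1}U_r(LF-Z).
\label{V}
\end{equation}
Then $LV=LF-Z$. The densities $\omega_\pm[LF-Z]$ vanish for $R>R_0$ and are
nonnegative for $R\ge R_1$. By the second form in (\ref{V}), the same is true of
$\omega_\pm[V]$. Hence $\rho_\pm[V]$ vanish for $b>R_0$ and are nonnegative for
$b\ge R_1$.

As $R_0\to\infty$, $\rho_\pm[Z]$ tend to zero uniformly, and so do their moments.
Thus $\rho_\pm[V]\to\rho_\pm[F]$ uniformly, and (\ref{P}) makes $\rho_\pm[V]$
positive on $[0,R_1]$ for large $R_0$. We fix $R_0$ so large that $V$ is of type
II and $Z_1(0)<p_0$. By (\ref{proj}), $\rho_\pm[V]$, $\rho_\pm[LV]$ and
$\rho_\pm[Z]$ are continuous, and the last are strictly positive.

\emph{Step 2: division of the parton density.} The terms with $N\ge n$ go to the
tail, and $Z_1(0)r^{N_*-1}$ is kept for the reserve. What remains is
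\begin{equation}
w(r)=\sum_{N<n}c_Nr^{N-1}-Z_1(0)\,r^{N_*-1}.
\end{equation}
For large $n$, $w/r^\nu$ is a strictly positive polynomial on $[0,1]$. It
increases with $n$, and we call $w_\infty$ the limit of $w$. From (\ref{V}),
$\int w_\infty\,dr=V_1(0)$ and $\int w\,dr=V_1(0)-T_1(0)$.

\emph{Step 3: approximation of $V$.} Choose type II profiles $V^{(\lambda)}$,
$0\le\lambda\le1$, with support in $b\le R_0$, such that
$\rho_\pm[LV^{(\lambda)}]$ are continuous in $(\lambda,b)$ and
\begin{equation}
V_1^{(\lambda)}(0)=1,\qquad\int_0^1dr\,w_\infty(r)\,V^{(r)}=V .
\label{share}
\end{equation}
The choice $V^{(\lambda)}=V/V_1(0)$ suffices here; others will be used in
Section~\ref{sec:results}. For small $\lambda_0>0$ let
\begin{equation}
G^{(\lambda)}=U_{1/\max(\lambda,\lambda_0)}V^{(\lambda)},\qquad
\pi_{km}(r)=\binom mk r^k(1-r)^{m-k}.
\end{equation}
For $k=0,\dots,m$, take the block with profile $G^{(k/m)}$ and a weight that
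equals $r\,w\,\pi_{km}$ at $\xi=0$. These blocks together have the parton density
$w$ and the form factors
\begin{equation}
\widetilde V=\int_0^1dr\,w(r)\,U_r\sum_k\pi_{km}(r)\,G^{(k/m)} .
\end{equation}
The densities $\rho_\pm[L\widetilde V]$ vanish for $b>R_0/\lambda_0$. As
$m\to\infty$, they converge uniformly to those of $L\int dr\,w\,U_rG^{(r)}$. This
follows from the uniform convergence of Bernstein polynomials and the finiteness
of $\int dr\,w/r^2$.

Now $U_rG^{(r)}$ equals $V^{(r)}$ for $r\ge\lambda_0$, and
$U_{r/\lambda_0}V^{(r)}$ for $r<\lambda_0$. By (\ref{share}), the limiting
densities differ from $\rho_\pm[LV]$ only for $b\le R_0$, and by at most
${\rm const}\cdot[T_1(0)+\lambda_0^{\nu+1}]$. The constant is independent of $n$
and $\lambda_0$. Taking $n$ large, then $\lambda_0$ small, then $m$ large, we
obtain everywhere
\begin{equation}
|\omega_\pm[LT]|\le\tfrac12\,\omega_\pm[Z],\qquad
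|\rho_\pm[L(V-\widetilde V)]|\le\tfrac14\,\rho_\pm[Z].
\label{errors}
\end{equation}
The first inequality follows from (\ref{small}) and
$\omega_\pm[Z]\ge\omega_0e^{-\mu R_0}e^{-\mu R}$.

\emph{Step 4: exact matching.} The last block has weight $y^{N_*/2}$ and profile
\begin{equation}
\widetilde Z=L(F-T-\widetilde V)=(Z-LT)+L(V-\widetilde V).
\end{equation}
By (\ref{errors}) and (\ref{proj}), $\omega_\pm[Z-LT]\ge0$ and
$\rho_\pm[\widetilde Z]\ge\frac14\rho_\pm[Z]>0$. The splitting criterion shows
that $\widetilde Z$ is admissible. By (\ref{inv}), this block has the form factors
$F-T-\widetilde V$. Since $\widetilde V_1(0)=V_1(0)-T_1(0)$, we have
$\widetilde Z_1(0)=Z_1(0)$, so its parton density is the one kept in Step 2.

The sum of the tail and the blocks of Steps 3 and 4 is the parametrization C2.
Its parton density is $q$ and its form factors are $F$, which is (a). Properties
(b) and (c) follow from Section~\ref{sec:blocks}, and (d) from (\ref{regge}).
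This proves Result 1.

\section{Antiquarks and general form factors (C3)}
\label{sec:C3}

Strictly, positivity applies to quarks and antiquarks separately. We now write
$H(x)=H_+(x)-H_-(-x)$, and likewise for $E$. The quark part $H_+$ and the
antiquark part $H_-$ have forward limits $q_v+\bar q$ and $\bar q$, and each must
obey (c).

\medskip\noindent\textbf{Result 2.} \emph{Let $q_v$ and $\bar q$ have the form
(\ref{pdf}), with intercepts $0<\alpha_0<1$ and $1\le\bar\alpha_0<2$. For every
regular $F$ with $F_1(0)=n_q$ there are GPDs satisfying (a)--(d). Here (d) holds
for the valence combination and for the antiquarks, each with its own intercept
and with any nonnegative slope.}\medskip

We first split $q_v$ into a tail (\ref{tail}) and a positive truncation $w$. To
the latter we give the type I profile $(1,\epsilon_1)(1-t/\Lambda_1^2)^{-3}$,
with $|\epsilon_1|\Lambda_1\le2M$. The resulting form factors are regular, by
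(\ref{small}) and because $\int dr\,w/r^3$ is finite. Subtracting them from $F$
leaves a regular pair $\Delta$ with $\Delta_1(0)=0$.

There is then a $\mu_0>0$ such that
$|\omega_\pm[L_N\Delta]|/N\le{\rm const}\cdot e^{-\mu_0R}$, uniformly in $N>3$.
The profile $S=((1-t/\mu_0^2)^{-2},0)$ has
$\omega_\pm[S]=\mu_0^3e^{-\mu_0R}/(8\pi)$.

Next we divide the series for $\bar q$, with coefficients $\bar c_N$, into three
ranges. The positive truncation $N<n_1$ receives the profile $S$, and the terms
$N\ge n_2$ form a tail (\ref{tail}). These two parts are the same for quarks and
antiquarks. In the middle range we use the weights $\bar c_Ny^{N/2}$ and the
profiles
\begin{equation}
S\pm\frac{L_N\Delta}{2N\Sigma},\qquad
\Sigma=\sum_{n_1\le N<n_2}\frac{\bar c_N}{N},
\label{sea}
\end{equation}
with the upper sign for quarks and the lower one for antiquarks.

Because $\bar\alpha_0\ge1$, $\Sigma$ diverges as $n_2\to\infty$. For large $n_2$
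all the profiles (\ref{sea}) are therefore of type I. Their second term does not
affect the parton densities, since $\Delta_1(0)=0$. By (\ref{inv}), it
contributes exactly $\Delta$ to the form factors.

Finally, the sea tail is odd in $x$, so only the odd part $\varphi$ of a test
function enters its integral. By (\ref{ext}), the DD is then multiplied by
$(1-\beta-\xi\gamma)\varphi(\beta+\xi\gamma)+\xi\gamma\,\varphi(\xi\gamma)$.
After symmetrization in $\gamma$ this factor is $O(\beta)$, and $\beta f$ is
integrable by (\ref{bound}). The tail is thus defined as a distribution at $x=0$,
and its moments are polynomial. This proves Result 2.

\section{Results for form factors and nucleon spin}
\label{sec:results}

Diehl and Kroll \cite{DK} fitted the flavor form factors, with no GPD constraint,
by products of two powers,
\begin{equation}
F_i^q(t)=F_i^q(0)\,(1-a_{iq}t/p_{iq})^{-p_{iq}}(1-b_{iq}t/q_{iq})^{-q_{iq}} .
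\label{DKfit}
\end{equation}
They found $\chi^2=122.3$ for 178 proton and neutron data points, which reach
$-t=31.2$~GeV$^2$ for $G_M^p$. We neglect strangeness. With the parameters of
their Table 5, all four functions are holomorphic for
${\rm Re}\,t<0.16$~GeV$^2$. The functions $F_1^u,F_1^d,F_2^u,F_2^d$ fall with the
powers $2.22$, $4.06$, $6.12$, $3.09$ of $|t|$. Condition (\ref{decay}) is met, so
Result 2 applies.

Hence there are GPDs satisfying (a)--(d) whose form factors are exactly
(\ref{DKfit}), and whose $\chi^2$ is that of the unconstrained fit. They can have
the valence densities (\ref{mrst}) and any sea allowed in Result 2. Once
antiquarks are included, consistency costs no accuracy.

Antiquarks are in fact needed to reproduce the central fit (\ref{DKfit}) at all
$t$. Its $F_2^d$ is singular at $t=0.162$~GeV$^2$, while $F_1^d$ is holomorphic
up to $0.180$~GeV$^2$. But (\ref{nec}) would force $\rho_2$ to decrease at least
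at the exponential rate of $\rho_1$, which excludes the nearer singularity. The
two positions agree within the errors of the fit, so this is not evidence for
antiquarks in the data. We have not tested (\ref{P}) against the data themselves.

We now consider Ji's sum rule \cite{Ji} for valence quarks,
\begin{equation}
2J_v^q=n_q\langle x\rangle+B^q,\qquad B^q=\int_0^1dx\,x\,{\cal E}(x,0),
\end{equation}
where $\langle\cdots\rangle$ is the average with $q_v/n_q$. For C1, integration
by parts gives
\begin{equation}
B^q_{C1}=\kappa_q\big(\langle x\rangle-\tfrac12\langle x^2\rangle\big).
\end{equation}
The moments of (\ref{mrst}) are ratios of sums of beta functions, and lead to
Table~\ref{tab}. The values of $B^q$ are close to the $0.21$ and $-0.26$ implied
by Table I of Ref.~\cite{GPRV} at 2~GeV$^2$. They nearly cancel in the sum over
flavors, with no parameter adjusted.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}\hline
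&$\langle x\rangle$&$\langle x^2\rangle$&$B^q$ (C1)&$2J_v^q$ (C1)\\\hline
$u$&0.174&0.056&$0.24$&$0.59$\\
$d$&0.141&0.038&$-0.25$&$-0.11$\\\hline
\end{tabular}
\caption{Valence quark angular momentum in C1 at the scale 1~GeV$^2$.}
\label{tab}
\end{table}

The model dependence of such estimates can be determined exactly. Define a
variable $v$ that takes the value $\pm Mb$ with probability
$\rho_\mp[F](b)\,d^2b/(2n_q)$. Let $v(u)$ be its quantile function, that is, the
inverse of its cumulative distribution. Let $x(u)$ be the quantile function of
$q_v/n_q$.

\medskip\noindent\textbf{Result 3.} \emph{All GPDs without antiquarks that
satisfy (a) and (c) obey}
\begin{equation}
n_q\int_0^1du\,x(u)\,v(1-u)\;\le\;B^q\;\le\;n_q\int_0^1du\,x(u)\,v(u).
\label{range}
\end{equation}
\emph{Under the hypotheses of Result 1, every interior value is attained by GPDs
satisfying (a)--(d). With antiquarks, under the hypotheses of Result 2, the
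valence moment $B^q$ takes every real value.}\medskip

To derive the bounds, apply the definition of $v$ to the nonnegative densities
$\rho_\pm[({\cal H},{\cal E})]$ at each $x$. This gives a joint distribution of
$x$ and $v$, whose marginals are fixed by (a). For any pair $G$, integration by
parts gives
\begin{equation}
G_2(0)=-\frac12\int d^2b\,b\,\rho_2'=\frac M2\int d^2b\,b\,(\rho_--\rho_+).
\end{equation}
Thus $\kappa_q/n_q$ is the mean of $v$, and $B^q/n_q$ is the mean of $xv$. At
fixed marginals the latter is largest for equal ordering and smallest for
opposite ordering, by the Hoeffding--Fr\'echet bounds \cite{Nelsen}. This is
(\ref{range}).

To approach the endpoints, take a polynomial probability density $\chi(u,u')$ on
the unit square with uniform marginals. In Step 3, set
\begin{equation}
\rho_\mp[V^{(\lambda)}](b)=\chi(u,u')\,\rho_\mp[V](b)/V_1(0).
\end{equation}
Here $u$ is the cumulative probability of $x=1-\lambda$ under $w_\infty$, and
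$u'$ is that of $v=\pm Mb$ under $V$. This family has the required continuity and
obeys (\ref{share}).

Now let $m\to\infty$, $\lambda_0\to0$, $n\to\infty$ and finally $R_0\to\infty$.
The tail contributes at most $|\epsilon|T_1(0)$ to $|B^q|$, and this vanishes.
The contribution of the last block is proportional to $\widetilde Z_2(0)$, which
tends to $Z_2(0)$ and then to zero. The distributions defined by $w_\infty$ and
$V$ tend to those defined by $q_v$ and $F$, together with their first absolute
moments. Therefore
\begin{equation}
B^q\to n_q\int du\,du'\,\chi(u,u')\,x(u)\,v(u').
\end{equation}
The densities $\chi=(l+1)\sum_k\pi_{kl}(u)\pi_{kl}(u')$ concentrate on $u'=u$ as
$l\to\infty$, and their reflections concentrate on $u'=1-u$. Both endpoints are
thus approached. Convex combinations of solutions are solutions, so the whole
open interval is attained.

In C3 the truncation $w$ contributes $\epsilon_1\int dr\,r(1-r)w$ to $B^q$. The
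blocks (\ref{sea}) contribute
$\Delta_2(0)\Sigma^{-1}\sum\bar c_N/[N(N+2)]$, which vanishes as $n_2\to\infty$.
Any $\epsilon_1$ is allowed if $\Lambda_1$ is small enough. So $B^q$ is unbounded
in both directions, and convexity completes the proof.

A simpler outer bound follows from the Cauchy--Schwarz inequality for the
covariance of $x$ and $v$. The mean of $b^2$ is $4F_1'(0)/n_q$, and hence
\begin{equation}
\big(B^q-\kappa_q\langle x\rangle\big)^2\le
\big(\langle x^2\rangle-\langle x\rangle^2\big)
\big(4M^2n_qF_1'(0)-\kappa_q^2\big).
\end{equation}
The slopes $F_1'(0)/n_q=3.116$ and $3.184$~GeV$^{-2}$ of Ref.~\cite{DK} give
$|B^u-0.29|\le1.03$ and $|B^d+0.29|\le0.36$ in the absence of antiquarks. Where
Result 1 applies, any determination narrower than (\ref{range}) must use
information beyond (a)--(d), such as an ansatz, polarized densities, lattice
moments or exclusive data.

\section{Conclusions}
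\label{sec:concl}

We have constructed nucleon GPDs that combine exact parton densities and form
factors with polynomiality, positivity at all skewness and a moving Regge
trajectory. For valence quarks, Burkardt's bound integrated over $x$ is the only
obstruction, apart from borderline cases and the condition (\ref{asym}) at large
distances. With a sea, every regular pair of form factors is allowed, including
the global fit of Ref.~\cite{DK}. The construction also gives the exact range of
the quark angular momentum under these constraints.

Some limitations remain. The form factors are an input, so unlike R2 the
construction does not predict them, and we have made no new fit. The Regge term
dominates only for $\alpha(t)>0$, and we have not estimated the value of $x$ at
which it sets in. The GPDs may be singular at $x=0$. Positivity was imposed at one
scale and for the unpolarized operator only. Including the measured helicity
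densities, which can only narrow the interval (\ref{range}), is a natural next
step.

\end{document}
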